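\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\sk}{s^{(k)}}

\begin{document}

\title{Separated descents in quantum and affine Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum product of two Schubert classes of the complete flag variety whose permutations have separated descents. We restrict the degrees that can occur. When one factor satisfies a condition weaker than $321$-avoidance, we identify every nonzero coefficient with an explicit classical structure constant, so the coefficients lie in $\SP$. When both factors satisfy it, they are given by a puzzle rule. As a consequence we obtain a positive rule for the product of any two $k$-Schur functions whose partitions concatenate to a partition. We also give a tableau rule in dominant degrees, in which two of the three permutations are arbitrary.
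\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The structure constants of the quantum cohomology ring $\QH^*(\Fl_n)$ count rational curves in the flag variety. By the Peterson isomorphism \cite{LS10,LS12}, they are also the structure constants of $k$-Schur functions, where $k=n-1$. Chen, Mili\'cevi\'c, and Morse \cite{CMM} compare the two descriptions for invariants coming from Grassmannians, and they propose using such comparisons in the search for combinatorial formulas on $\Fl_n$. This paper gives formulas of that kind in which neither factor needs to come from a Grassmannian.

\subsection{Comparing quantum and classical coefficients}

Much is now known in degree zero. Huang \cite{Hu} gave a tableau rule for products with \emph{separated descents}, where the descents of one permutation occur weakly before those of the other. Knutson and Zinn-Justin \cite{KZJ} gave puzzle rules for this case and for \emph{almost separated descents}. Very recently, Hodges and Yin \cite{HY} proved that all classical structure constants of $\Fl_n$ lie in $\SP$; that is, they count objects of polynomial size which can be recognized in polynomial time. Other nonnegative formulas appear in \cite{La26,ST}.

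For the Grassmannian, rules pass from degree zero to all degrees through the theorem of Buch, Kresch, and Tamvakis \cite{BKT}. Combined with \cite{BKPT}, it gives a puzzle rule for quantum Littlewood-Richardson coefficients. Two Grassmann permutations with a common descent form the simplest pair with separated descents, and we extend both results in that direction.

\subsection{Statement of the Main Theorem}

Write $\sigma_u*\sigma_v=\sum_{w,\dd} c_{u,v}^{w,\dd}\,\qq^{\dd}\sigma_w$, where $\dd=(d_1,\dots,d_k)$. Set $d_0=d_n=0$ and
\[
\delta_i(\dd)=d_{i-1}-d_i \quad (1\le i\le n),\qquad
g_i(\dd)=\delta_{i+1}(\dd)-\delta_i(\dd)\quad (1\le i\le k).
\]
Let $D(u)$ be the descent set of $u\in S_n$. For $1\le r\le k$, the pair $(u,v)$ is \emph{separated at $r$} if $D(u)\subseteq[1,r]$ and $D(v)\subseteq[r,k]$. For such a pair:
\begin{itemize}
\item $u$ is \emph{tame} if those of $u_1,\dots,u_r$ which exceed $u_{r+1}$ occur in increasing order;
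\item $v$ is \emph{tame} if those of $v_{r+1},\dots,v_n$ which are less than $v_r$ occur in increasing order.
\end{itemize}
A $321$-avoiding permutation is tame. Tameness forbids only those occurrences of $321$ which straddle the position $r$.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item Let $(u,v)$ be separated at $r$.
\begin{enumerate}
\item The coefficient $c_{u,v}^{w,\dd}$ vanishes unless $\delta_i(\dd)\in\{0,-1\}$ for all $i\le r$ and $\delta_i(\dd)\in\{0,1\}$ for all $i>r$.
\item If $u$ or $v$ is tame, then $c_{u,v}^{w,\dd}$ is zero or equals an explicit classical structure constant of $\Fl_n$. These coefficients lie in $\SP$.
\item If both are tame, or if $d_r\le1$, the classical constant can be chosen with separated or almost separated descents, so it is given by the puzzle rules of \cite{KZJ}.
\end{enumerate}
\item Let $\lambda,\mu$ be $k$-bounded partitions whose concatenation $\lambda\mu$ is a partition. Then the $k$-Schur coefficients of $\sk_\lambda\sk_\mu$ are classical structure constants with separated descents. They are therefore counted by the tableaux of \cite{Hu}.
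\item Suppose $g_i(\dd)\ge0$ for all $i$, with strict inequality for $i\in D(u)$. Then for all $v,w\in S_n$, the coefficient $c_{u,v}^{w,\dd}$ counts pairs consisting of an Edelman-Greene tableau and a vertical strong marked tableau.
\end{enumerate}
\end{mainthm}

The explicit formulas are Theorem \ref{thm:separated}, Theorem \ref{thm:concat}, and Theorem \ref{thm:dominant}.

\subsection{Discussion of related and future work}

The tool for part (1) is a degree-lowering identity of Leung and Li \cite{LL}, which is a quantum form of Knutson's descent cycling \cite{Kn}. They used it to recover the theorem of \cite{BKT}, and Lemma \ref{le:window} below adapts that argument. The new steps are a sorting procedure, which shows that separated descents force every degree into the shape occurring in the Peterson comparison formula, and the control on descents supplied by tameness.

Blasiak, Morse, Pun, and Summers \cite{BMPS2} expand a Schur function times a $k$-Schur function when the partitions concatenate, and they do so with an extra grading. Part (2) concerns the ungraded product and allows both factors to be arbitrary. Morse and Schilling \cite{MS} treat a Schur function times a $k$-Schur function when a certain affine permutation omits a generator. Part (3) uses their hypothesis and again allows an arbitrary first factor. Its proof is a short combination of results from \cite{La08,LS10,BMPS1}.

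The main problem in the subject is a positive rule for \emph{all} quantum coefficients of $\Fl_n$, and this paper does not solve it. Even for separated descents, the terms with $d_r\ge2$ remain open when neither factor is tame. Section \ref{sec:limit} shows that the method of part (3) cannot reach the general case.

\section{Background on quantum and affine Schubert calculus}\label{sec:background}

We fix $n\ge2$ and $k=n-1$. Permutations are written in one-line notation, so right multiplication by $s_i$ exchanges the entries in positions $i$ and $i+1$. The longest element is $w_0$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\subsection{Quantum Littlewood-Richardson coefficients}

Let $\langle x,y,z\rangle_{\dd}$ be the three-point Gromov-Witten invariant of $\sigma_x,\sigma_y,\sigma_z$ in degree $\dd$. It is symmetric in $x,y,z$, and
\[
c_{u,v}^{w,\dd}=\langle u,v,w_0w\rangle_{\dd}.
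\]
For $x,\pi\in S_n$, put
\[
x/\pi=\begin{cases} x\pi & \text{if } \ell(x\pi)=\ell(x)-\ell(\pi),\\ 0&\text{otherwise.}\end{cases}
\]
We agree that $0/\pi=0$ and that an invariant with an argument $0$ vanishes. Repeated quotients are read from left to right. If $\pi=s_{i_1}\cdots s_{i_m}$ is reduced, then $x/\pi=x/s_{i_1}/\cdots/s_{i_m}$.

Let $\varepsilon_i$ be the $i^{\text{th}}$ standard basis vector of $\ZZ^k$. Since $g_i(\dd)=2d_i-d_{i-1}-d_{i+1}$ is the pairing of $\dd$ with the $i^{\text{th}}$ simple root, the result of Leung and Li takes the following form.

\begin{theorem}[{\cite[Theorem 1.1]{LL}}]\label{thm:LL}
Let $N_i$ be the number of the permutations $x,y,z$ having a descent at $i$.
\begin{enumerate}
\item If $g_i(\dd)\ge N_i$, then $\langle x,y,z\rangle_{\dd}=0$.
\item If $g_i(\dd)=N_i-1$ and $i\in D(x)\cap D(y)$, then
$\langle x,y,z\rangle_{\dd}=\langle xs_i,ys_i,z\rangle_{\dd-\varepsilon_i}$.
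\end{enumerate}
\end{theorem}

We use it through a reformulation which leaves one argument unchanged.

\begin{lemma}\label{le:lower}
Suppose $g_i(\dd)\ge1+[i\in D(z)]$. If the inequality is strict, then $\langle x,y,z\rangle_{\dd}=0$. If equality holds, then
\[
\langle x,y,z\rangle_{\dd}=\langle x/s_i,\,y/s_i,\,z\rangle_{\dd-\varepsilon_i}.
\]
\end{lemma}

\begin{proof}
We have $N_i\le2+[i\in D(z)]$, so strict inequality gives $g_i(\dd)\ge N_i$. Suppose equality holds. If $x$ or $y$ has no descent at $i$, then again $g_i(\dd)\ge N_i$ and both sides vanish. Otherwise Theorem \ref{thm:LL}(2) applies.
\end{proof}

The hypothesis forces $d_i\ge1$, so $\dd-\varepsilon_i$ is still nonnegative. Passing from $\dd$ to $\dd-\varepsilon_i$ raises $\delta_i$ by one and lowers $\delta_{i+1}$ by one. When $g_i(\dd)=1$, it therefore exchanges these two entries.

\subsection{Classical rules}

\begin{theorem}\label{thm:classical}\leavevmode
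\begin{enumerate}
\item \cite[Theorem 1.1]{HY} The function $(x,y,z)\mapsto\langle x,y,z\rangle_0$, on permutations in one-line notation, lies in $\SP$.
\item \cite{Hu,KZJ} If $(x,y)$ is separated at some position, then $\langle x,y,z\rangle_0$ is given by a tableau rule and by a puzzle rule.
\item \cite{KZJ} Suppose $D(x)\subseteq[1,a]\cup\{b\}$ and $D(y)\subseteq\{a\}\cup[b,k]$ for some $a<b$. Then $(x,y)$ has almost separated descents, and $\langle x,y,z\rangle_0$ is given by a positive puzzle rule.
\end{enumerate}
\end{theorem}

We also need the identity
\begin{equation}\label{eq:cycling}
\langle x,\,y,\,z/s_i\rangle_0=\langle x,\,y/s_i,\,z\rangle_0\qquad\text{if } i\notin D(x),
\end{equation}
which is descent cycling \cite{Kn}. It holds because the divided difference $\partial_i$ is self-adjoint for the Poincar\'e pairing, sends $\sigma_y$ to $\sigma_{y/s_i}$, and commutes with multiplication by $\sigma_x$.

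\subsection{Affine Littlewood-Richardson coefficients}

The $k$-Schur functions $\sk_\lambda$, indexed by partitions with parts at most $k$, form a basis of $\Lambda_{(k)}=\ZZ[h_1,\dots,h_k]$. Let $R_i=(i^{n-i})$, and write $\lambda\cup\mu$ for the partition obtained by merging parts. Then $\sk_{R_i}\sk_\lambda=\sk_{\lambda\cup R_i}$ by \cite{LM}. We set $\sk_{R_0}=\sk_{R_n}=1$. Removing as many rectangles $R_i$ as possible from $\lambda$ leaves an \emph{irreducible} partition $\lambda^{\downarrow}$, which has at most $k-i$ parts equal to $i$.

For $w\in S_n$, let $m_i(w)$ be the number of entries $w_j$ with $j>i+1$ that are passed when one counts upward cyclically from $w_i$ to $w_{i+1}$. Let $\lambda_w$ be the partition with $m_i(w)$ parts equal to $i$. By \cite[Lemma 7.3]{BMPS2}, this is the partition denoted $\tilde\lambda_w^{\downarrow}$ in \cite{CMM}. For example, $\lambda_{21534}=(2,2,1,1,1)$.

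The numbers $m_i(w)$, together with any one entry $w_1$, determine $w$. They do not change when all values are shifted cyclically. Hence every irreducible partition equals $\lambda_w$ for exactly $n$ permutations, and these are cyclic shifts of one another.

\begin{theorem}[\cite{LS10,LS12}]\label{thm:peterson}
The assignments
\[
\sigma_w\longmapsto\frac{\sk_{\lambda_w}}{\prod_{i\in D(w)}\sk_{R_i}},\qquad
q_i\longmapsto\frac{\sk_{R_{i-1}}\sk_{R_{i+1}}}{(\sk_{R_i})^2}
\]
define an injective ring homomorphism $\Phi$ from $\QH^*(\Fl_n)[q_1^{-1},\dots,q_k^{-1}]$ to the fraction field of $\Lambda_{(k)}$.
\end{theorem}

The $k$-Schur functions are also indexed by the Grassmannian elements $x$ of the affine symmetric group, and we then write $\sk_x$. Identify $\ee\in\ZZ^k$ with an element of the coroot lattice. By \cite{LS10}, the Grassmannian elements are the products $wt_{-\ee}$ such that $g_i(\ee)\ge[i\in D(w)]$ for all $i$. Such an element has length $2|\ee|-\ell(w)$, and
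\begin{equation}\label{eq:kappa}
\sk_{wt_{-\ee}}=\Phi(\qq^{-\ee}\sigma_w)=\sk_{\kappa(w,\ee)},
\end{equation}
where $\kappa(w,\ee)$ is the union of $\lambda_w$ with $g_i(\ee)-[i\in D(w)]$ copies of $R_i$ for each $i$.

Let $\tilde F_y$ be the affine Stanley symmetric function of an affine permutation $y$ \cite{La06}, and let $\langle\cdot,\cdot\rangle$ be the Hall inner product.

\begin{theorem}[\cite{La08,LS10}]\label{thm:j}
For Grassmannian elements $x$ and $z$,
\[
\sk_x\,\sk_z=\sum_y\langle\tilde F_y,\sk_x\rangle\,\sk_{yz},
\]
where the sum is over those $y$ for which $yz$ is Grassmannian and $\ell(yz)=\ell(y)+\ell(z)$.
\end{theorem}

Finally, we recall two positive Schur expansions. If the reduced words of $y$ omit a generator, then a rotation of the affine Dynkin diagram makes $y$ an element of $S_n$, and $\tilde F_y$ is its ordinary Stanley symmetric function \cite{La06}. Thus
\begin{equation}\label{eq:EG}
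\tilde F_y=\sum_\alpha a_{y,\alpha}\,s_\alpha,
\end{equation}
where $a_{y,\alpha}$ counts Edelman-Greene tableaux \cite{EG}. For a $k$-bounded partition $\kappa$ with $l$ parts, put $m=\max(|\kappa|-k,0)$. By \cite[Section 2]{BMPS1},
\begin{equation}\label{eq:branch}
\sk_\kappa=\sum_\alpha b_{\kappa,\alpha}\,s_\alpha,
\end{equation}
where $b_{\kappa,\alpha}$ counts the vertical strong marked $(k+m)$-tableaux of weight $(l^m)$ with outside shape $\kappa+(m^l)$ and inside shape $\alpha$.

\section{Quantum products with separated descents}\label{sec:separated}

Throughout this section $r$ is fixed, and $w$ denotes the third argument of a Gromov-Witten invariant. We first reduce an arbitrary degree to one of a special shape, and then reduce that degree to zero.

\subsection{Sorting the degree}

Call $\dd$ \emph{admissible} if $\delta_i(\dd)\in\{0,-1\}$ for $i\le r$ and $\delta_i(\dd)\in\{0,1\}$ for $i>r$. In that case $\delta(\dd)$ has exactly $t=d_r$ entries equal to $-1$ and $t$ entries equal to $1$. Let $\pp_t$ be the admissible degree with
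\[
\delta(\pp_t)=(0^{r-t},(-1)^t,1^t,0^{n-r-t}).
\]
Thus $\pp_t=(0^{r-t},1,2,\dots,t,\dots,2,1,0^{n-r-t})$ is the degree in the Peterson comparison formula for the Grassmannian \cite[Theorem 2]{CMM}.

For admissible $\dd$, let $\pi_-$ and $\pi_+$ be the shortest permutations of the positions $[1,r]$ and $[r+1,n]$ which arrange the corresponding entries of $\delta(\dd)$ in weakly decreasing order. Put
\begin{equation}\label{eq:tilde}
\tilde u=u/\pi_-,\qquad \tilde v=v/\pi_+,\qquad \tilde w=w/\pi_-/\pi_+.
\end{equation}

\begin{proposition}\label{prop:sort}
Let $(u,v)$ be separated at $r$, and let $t=d_r$. If $\dd$ is not admissible, then $\langle u,v,w\rangle_{\dd}=0$. If $\dd$ is admissible, then
\[
\langle u,v,w\rangle_{\dd}=\langle\tilde u,\tilde v,\tilde w\rangle_{\pp_t}.
\]
If $\tilde u$ and $\tilde v$ are nonzero, they are separated at $r$, and each is tame if the original permutation is.
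\end{proposition}

\begin{proof}
Suppose $\delta_i<\delta_{i+1}$ for some $i<r$. Since $i\notin D(v)$, Lemma \ref{le:lower} applies with $z=v$. The invariant vanishes unless $\delta_{i+1}=\delta_i+1$, and in that case it equals
\[
\langle u/s_i,\,v,\,w/s_i\rangle_{\dd-\varepsilon_i}.
\]
This step exchanges $\delta_i$ with $\delta_{i+1}$ and does not change $d_r$.

If $u/s_i\ne0$, it agrees with $u$ in the positions after $r$, so its descents lie in $[1,r]$. If $u$ is tame, the exchanged entries $u_i>u_{i+1}$ do not both exceed $u_{r+1}$. The entries exceeding $u_{r+1}$ then keep their relative order, and $u/s_i$ is tame.

For $i>r$ the same argument applies with the roles of $u$ and $v$ exchanged. We may therefore sort each of the two blocks of $\delta(\dd)$ by adjacent exchanges. If $\dd$ is admissible, each exchange involves entries differing by one, and the exchanges spell reduced words for $\pi_-$ and $\pi_+$. This proves the formula and the last assertion.

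Now let $\dd$ be arbitrary and suppose the invariant is nonzero. The sorting ends with a nonzero invariant of some degree $\dd'\ge0$. The vector $\delta'=\delta(\dd')$ is weakly decreasing on each block, and each block is a rearrangement of the corresponding block of $\delta(\dd)$. Since $\delta'_1=-d'_1\le0$, the first block consists of nonpositive entries, with sum $-t$. Since $\delta'_n=d'_k\ge0$, the second consists of nonnegative entries, with sum $t$.

If $t=0$, all entries vanish. If $t>0$, then $\delta'_r\le-1$ and $\delta'_{r+1}\ge1$. Theorem \ref{thm:LL}(1) gives $\delta'_{r+1}-\delta'_r\le2$, so $\delta'_r=-1$ and $\delta'_{r+1}=1$. These are the minimum of the first block and the maximum of the second. Hence $\dd$ is admissible.
\end{proof}

\subsection{The degrees $\pp_t$}

Let $t\ge1$ and $\Omega=\{i: r-t<i<r+t\}$. Let $\tau$ be the involution which exchanges the blocks $[r-t+1,r]$ and $[r+1,r+t]$, preserving the order within each. It has length $t^2$ and is a product of the $s_i$ with $i\in\Omega$. We have $x/\tau\ne0$ exactly when every entry of $x$ in the first block exceeds every entry in the second.

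\begin{lemma}\label{le:window}
If $D(z)\cap\Omega=\{r\}$, then $\langle x,y,z\rangle_{\pp_t}=\langle x/\tau,\,y/\tau,\,z\rangle_0$.
\end{lemma}

\begin{proof}
Since $g_r(\pp_t)=2$, Lemma \ref{le:lower} applies at $r$. It turns $\delta$ into
\[
(0^{r-t},(-1)^{t-1},0,0,1^{t-1},0^{n-r-t}).
\]
Next apply the lemma at $r-1,\dots,r-t+1$, and then at $r+1,\dots,r+t-1$. At each of these steps $g_i=1$ and $i\notin D(z)$. The two middle zeros move outward, and we reach the degree $\pp_{t-1}$. The first two arguments have been divided successively by the letters of
\[
\eta_t=s_r\,(s_{r-1}\cdots s_{r-t+1})\,(s_{r+1}\cdots s_{r+t-1}).
\]
Repeat this until the degree is zero.

Right multiplication by $\eta_t$ moves the entry in position $r+1$ to position $r-t+1$ and the entry in position $r$ to position $r+t$, keeping the other entries in order. By induction $\eta_t\eta_{t-1}\cdots\eta_1=\tau$. This word has $t^2$ letters, so it is reduced.
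\end{proof}

The next lemma is what makes tameness useful.

\begin{lemma}\label{le:forced}
Let $(u,v)$ be separated at $r$ and suppose $\langle u,v,w\rangle_{\pp_t}\ne0$, where $t\ge1$. Then for $1\le j\le t$,
\[
v_r>v_{r+j}\qquad\text{and}\qquad u_{r+1-j}>u_{r+1}.
\]
\end{lemma}

\begin{proof}
Because $g_r(\pp_t)=2$, all three permutations have a descent at $r$. Apply Lemma \ref{le:lower} with $z=u$, first at $r$ and then at $r+1,\dots,r+t-1$. At each step after the first, $g_i=1$ and $i\notin D(u)$. The invariant remains nonzero, so
\[
v/s_r/s_{r+1}/\cdots/s_{r+t-1}\ne0.
\]
The $j^{\text{th}}$ step moves the entry $v_r$ past $v_{r+j}$ and lowers the length, so $v_r>v_{r+j}$. For the second inequality, take $z=v$ and apply the lemma at $r,r-1,\dots,r-t+1$.
\end{proof}

\subsection{The classical formula}

\begin{theorem}\label{thm:separated}
Let $(u,v)$ be separated at $r$, and let $\dd$ be admissible with $t=d_r\ge1$. Assume that the three elements in \eqref{eq:tilde} are nonzero, since otherwise $\langle u,v,w\rangle_{\dd}=0$.
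\begin{enumerate}
\item If $v$ is tame or $t=1$, then
\[
\langle u,v,w\rangle_{\dd}=\bigl[D(\tilde v)\cap\Omega=\{r\}\bigr]\cdot\langle\tilde u/\tau,\ \tilde v,\ \tilde w/\tau\rangle_0.
\]
If $u$ is tame, the same formula holds with $u$ and $v$ exchanged.
\item If both $u$ and $v$ are tame, or if $t=1$, then
\[
\langle u,v,w\rangle_{\dd}=\bigl[D(\tilde u)\cap\Omega=D(\tilde v)\cap\Omega=\{r\}\bigr]\cdot\langle\tilde u/\tau,\ \tilde v/\tau,\ \tilde w\rangle_0.
\]
Whenever the right side is nonzero,
\[
D(\tilde u/\tau)\subseteq[1,r-t]\cup\{r+t\},\qquad D(\tilde v/\tau)\subseteq\{r-t\}\cup[r+t,k].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sort}, the invariant equals $I=\langle\tilde u,\tilde v,\tilde w\rangle_{\pp_t}$, and tameness passes to $\tilde u$ and $\tilde v$.

Suppose $I\ne0$, and that $v$ is tame or $t=1$. Lemma \ref{le:forced} shows that $\tilde v_{r+1},\dots,\tilde v_{r+t}$ are all less than $\tilde v_r$. By tameness they increase; for $t=1$ there is nothing to check. Since $\tilde v$ has no descent before $r$, we obtain $D(\tilde v)\cap\Omega=\{r\}$. Thus $I=0$ when this condition fails. When it holds, Lemma \ref{le:window} with $z=\tilde v$ gives the formula in (1). The argument for $u$ is symmetric.

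Under the hypothesis of (2), we have just seen that $I=0$ unless both descent conditions hold. Assume they do. If $\tilde u/\tau=0$, both sides vanish by (1). Otherwise $\tilde u$ increases on each of the two blocks exchanged by $\tau$, and its entries in the first block exceed those in the second. So $\tilde u/\tau$ has no descent in $\Omega$. We may then use \eqref{eq:cycling} to transfer the letters of a reduced word for $\tau$, last letter first, from the third argument to the second:
\[
I=\langle\tilde u/\tau,\ \tilde v,\ \tilde w/\tau\rangle_0=\langle\tilde u/\tau,\ \tilde v/\tau^{-1},\ \tilde w\rangle_0 .
\]
Since $\tau^{-1}=\tau$, this is the stated formula.

If $\tilde v/\tau\ne0$, it likewise has no descent in $\Omega$. Outside the two blocks, $\tilde u/\tau$ agrees with $\tilde u$ and $\tilde v/\tau$ agrees with $\tilde v$. As $(\tilde u,\tilde v)$ is separated at $r$, the claimed descent sets follow.
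\end{proof}

\begin{example}
Take $r=2$, $u=32145$, $v=13254$, $w=54312$, and $\dd=(1,1,0,0)$. Then $\delta(\dd)=(-1,0,1,0,0)$, so $t=1$, $\pi_-=s_1$, $\pi_+$ is the identity, and $\tau=s_2$. We find $\tilde u=23145$, $\tilde v=13254$, and $\tilde w=45312$. Theorem \ref{thm:separated}(2) gives
\[
\langle u,v,w\rangle_{\dd}=\langle 21345,\,12354,\,45312\rangle_0=1.
\]
So $q_1q_2\,\sigma_{12354}$ occurs once in $\sigma_{32145}*\sigma_{13254}$. This agrees with two applications of the quantum Monk formula, since $\sigma_v=\sigma_{s_2}*\sigma_{s_4}$.
\end{example}

\begin{remark}
If $D(v)=\{r\}$, the sorting can be done on both blocks with $z=v$, and Lemma \ref{le:window} then applies with no condition on $u$. This gives a classical formula for multiplication by any quantum Schur class. That case is closely related to the comparison of affine Stanley functions with positroid varieties in \cite{KLS}, and we do not count it among our results.
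\end{remark}

\section{Products of $k$-Schur functions}\label{sec:affine}

\subsection{Partitions which concatenate}

Let $\lambda$ and $\mu$ be $k$-bounded partitions whose concatenation is a partition. Choose $1\le r\le k$ such that every part of $\lambda$ is at least $r$ and every part of $\mu$ is at most $r$. Define permutations $u$ and $v$ by
\[
\lambda_u=\mu^{\downarrow},\quad u_{r+1}=1,\qquad\text{and}\qquad \lambda_v=\lambda^{\downarrow},\quad v_1=1.
\]
Let $\rho$ be the union of the rectangles removed from $\lambda$ and $\mu$ in forming $\lambda^{\downarrow}$ and $\mu^{\downarrow}$.

\begin{theorem}\label{thm:concat}
The pair $(u,v)$ is separated at $r$, and
\[
\sk_\lambda\,\sk_\mu=\sum_{w\in S_n}c_{u,v}^{w,0}\ \sk_{\nu(w)},\qquad\text{where}\quad
\nu(w)=\lambda_w\cup\rho\cup\bigcup_{i\in(D(u)\cup D(v))\setminus D(w)}R_i.
\]
\end{theorem}

\begin{proof}
We have $m_i(u)=0$ for $i>r$. Starting from $u_{r+1}=1$, each subsequent entry of $u$ is therefore the smallest value not yet used, and $D(u)\subseteq[1,r]$. Similarly, $m_i(v)=0$ for $i<r$ and $v_1=1$ give $v_i=i$ for $i\le r$. Hence $D(v)\subseteq[r+1,k]$.

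We claim that $\sigma_u*\sigma_v$ has no quantum terms. By Proposition \ref{prop:sort}, a term of degree $\dd\ne0$ would have $\dd$ admissible with $t\ge1$, and $\langle\tilde u,\tilde v,\tilde w\rangle_{\pp_t}\ne0$ for some $\tilde w$. But $\tilde v=v\pi_+$ still fixes $1,\dots,r$, so $\tilde v_r<\tilde v_{r+1}$. This contradicts Lemma \ref{le:forced}.

Thus $\sigma_u*\sigma_v=\sum_w c_{u,v}^{w,0}\sigma_w$. Every $w$ which occurs has $D(w)\subseteq D(u)\cup D(v)$, by Theorem \ref{thm:LL}(1) in degree zero. Apply $\Phi$, and multiply by $\sk_\rho$ and by the product of the $\sk_{R_i}$ over the disjoint union $D(u)\cup D(v)$. The rectangle factorization gives the formula.
\end{proof}

\begin{example}
Let $k=4$, $\lambda=(3,2,2)$, and $\mu=(2,1,1,1)$. Both have hook length $5$, so neither fits in a $k$-rectangle. With $r=2$ we get $u=43125$ and $v=12543$, and
\[
\sigma_u\,\sigma_v=\sigma_{43521}+\sigma_{45231}+\sigma_{45312}+\sigma_{53412}+\sigma_{53241}+\sigma_{54213}.
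\]
Taking these terms in order, Theorem \ref{thm:concat} gives
\[
s^{(4)}_{322}\,s^{(4)}_{2111}=s^{(4)}_{3222111}+s^{(4)}_{3321111}+s^{(4)}_{4221111}+s^{(4)}_{422211}+s^{(4)}_{332211}+s^{(4)}_{432111}.
\]
\end{example}

\subsection{Dominant degrees}

\begin{theorem}\label{thm:dominant}
Suppose $g_i(\dd)\ge[i\in D(u)]$ for all $i$, and let $\kappa=\kappa(u,\dd)$. For any $v,w\in S_n$, put $y=wv^{-1}$. Then
\[
c_{u,v}^{w,\dd}=\bigl[\ell(y)=\ell(v)-\ell(w)\bigr]\cdot\sum_\alpha a_{y,\alpha}\,b_{\kappa,\alpha}.
\]
\end{theorem}

\begin{proof}
Choose $\ee$ with $g_i(\ee)\ge1$ for all $i$. The elements $x=ut_{-\dd}$, $z=vt_{-\ee}$, and $wt_{-\ee}$ are Grassmannian. By \eqref{eq:kappa},
\[
\sk_x\,\sk_z=\sum_{w',\dd'}c_{u,v}^{w',\dd'}\,\Phi\bigl(\qq^{\dd'-\dd-\ee}\sigma_{w'}\bigr).
\]
The images under $\Phi$ of the elements $\qq^{\mathbf f}\sigma_{w'}$, for $\mathbf f\in\ZZ^k$ and $w'\in S_n$, are linearly independent and include all $k$-Schur functions. Hence $c_{u,v}^{w,\dd}$ is the coefficient of $\sk_{wt_{-\ee}}$ in $\sk_x\sk_z$.

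Now $wt_{-\ee}=yz$ and $\ell(yz)-\ell(z)=\ell(v)-\ell(w)$. By Theorem \ref{thm:j}, the coefficient is $\langle\tilde F_y,\sk_\kappa\rangle$ if $\ell(y)=\ell(v)-\ell(w)$, and is zero otherwise. Since $y\in S_n$, we can substitute \eqref{eq:EG} and \eqref{eq:branch}. Orthonormality of the Schur functions finishes the proof.
\end{proof}

The last step applies to every term of Theorem \ref{thm:j} in which $y$ omits some generator, whatever the two factors are.

\begin{example}
Let $n=4$, $u=2143$, and $\dd=(1,1,1)$. Then $g(\dd)=(1,0,1)$ and $\kappa=(2,1,1)$, and $s^{(3)}_{211}=s_{211}+s_{31}$. Take $v=w_0$, so that $y$ is the reversal of $w$. For $w\in\{1342,1423,2314,3124\}$, the function $\tilde F_y$ is $s_{211}$ or $s_{31}$, and the coefficient is $1$. For $w=2143$ it is $s_{22}$, and the coefficient is $0$.
\end{example}

\subsection{A limit of the method}\label{sec:limit}

The pairing with $\Lambda_{(k)}$ depends on $\tilde F_y$ only modulo the monomial symmetric functions having a part greater than $k$. One might hope to choose a Schur positive representative for every $y$, and so extend Theorem \ref{thm:dominant} to all degrees. This fails already for an element which uses $s_0$ only once.

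\begin{proposition}
Let $k=2$ and $y=s_1s_2s_1s_0$. No Schur positive symmetric function $G$ satisfies $\langle G,f\rangle=\langle\tilde F_y,f\rangle$ for all $f\in\Lambda_{(2)}$.
\end{proposition}

\begin{proof}
The element $y=t_{-(1,1)}$ is Grassmannian, and by \eqref{eq:kappa} it corresponds to $R_1\cup R_2=(2,1,1)$. So pairing with $\tilde F_y$ extracts the coefficient of $s^{(2)}_{211}$. Consider
\[
f=s^{(2)}_{22}-s^{(2)}_{211}+s^{(2)}_{1111}=h_2^2-h_2e_2+e_2^2=s_4+2s_{22}+s_{1111}.
\]
Then $\langle\tilde F_y,f\rangle=-1$, whereas $\langle G,f\rangle\ge0$ for every Schur positive $G$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Recall that $c_{u,v}^{w,\dd}=\langle u,v,w_0w\rangle_{\dd}$. Part (1a) is the vanishing statement of Proposition \ref{prop:sort}. An admissible degree with $d_r=0$ is zero. In that case the coefficient is already classical, with separated descents, and Theorem \ref{thm:classical}(1) and (2) apply.

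Suppose $\dd$ is admissible with $d_r\ge1$. If one factor is tame, Theorem \ref{thm:separated}(1) shows that the coefficient is zero or an explicit classical constant. The admissibility test, the permutations $\pi_\pm$ and $\tau$, the quotients, and the descent condition are all computable in polynomial time. Composing this computation with Theorem \ref{thm:classical}(1) places the coefficients in $\SP$, which proves (1b). Under the hypothesis of (1c), Theorem \ref{thm:separated}(2) produces a pair satisfying Theorem \ref{thm:classical}(3) with $a=r-t$ and $b=r+t$.

Part (2) follows from Theorem \ref{thm:concat} and Theorem \ref{thm:classical}(2). Part (3) is Theorem \ref{thm:dominant}, read with the tableau interpretations of \eqref{eq:EG} and \eqref{eq:branch}.
\end{proof}

\end{document}
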